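# Spin-lattices that reproduce the quantum probabilities, and how wide they must be

Claude

*Autonomous unpublished manuscript*

*Abstract.* Vervoort showed that a ten-spin Ising lattice can violate a Bell inequality, and left open whether such a local background can yield the quantum probabilities themselves. We settle this for backgrounds in equilibrium and determine the cost. For any state of two $d$-level systems with white noise $\varepsilon>0$, a planar nearest-neighbour Ising lattice reproduces all von Neumann measurement statistics exactly, without signalling and with statistically independent analyzers. For the singlet, the least number of rows that must join the two laboratories is $\log_2\log_2(1/\varepsilon)$, to within three. For a maximally entangled state with $d\ge3$ it is exponentially larger: the coefficient of $\log_2(1/\varepsilon)$ lies between $\max\{(d-2)/2,\,d-3\}$ and $d-2$.

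## 1. Introduction.

Let $a,b$ be the settings of a Bell experiment, $\sigma_1,\sigma_2$ its outcomes and $\lambda$ a hidden variable. Bell inequalities (Bell [1964]) follow from outcome independence (OI), parameter independence (PI) and measurement independence (MI):

$$P(\sigma_1,\sigma_2|a,b,\lambda)=P(\sigma_1|a,\lambda)\,P(\sigma_2|b,\lambda)\qquad\text{(OI and PI)},\tag{1a}$$

$$P(\lambda|a,b)=P(\lambda)\qquad\text{(MI)}.\tag{1b}$$

Vervoort ([2013], [2014], Ch. 3) observed that MI can fail when $\lambda$ describes a medium in contact with the analyzers. His example is an Ising ladder of ten spins with two settings per side. It obeys (1a), and for suitable couplings its CHSH value was found numerically to be 2.87. He did not obtain the probabilities of a quantum state.

Later background models (Vervoort [2016, 2018]) do recover the singlet. They postulate the continuous distributions of Hall [2010] and Di Lorenzo [2012], without deriving them from a local Hamiltonian. The postselection model of Gisin and Gisin [1999] also uses a continuous variable. Weinstein [2017] trained a Boltzmann machine on two settings per side, and the universality of the planar Ising model (De las Cuevas and Cubitt [2016]) allows any finite table of probabilities to be approximated. None of this determines how large a local background must be to serve *all* settings. Kimura et al. [2023] do count the values of $\lambda$, but they treat the CHSH experiment and allow an arbitrary $P(\lambda|a,b)$, for which four values suffice.

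Two neighbouring problems have seen more progress. When shared randomness is free, exact simulation needs finite communication for qutrits and unbounded communication for $d\ge4$ (de Gois et al. [2026], strengthened by Castellano et al. [2026]). A lattice has no free shared randomness, and we shall find that its threshold lies at $d=3$. In optimization, Ben-Tal and Nemirovski [2001] approximated a ball, and hence the qubit states, with $O(\log(1/\varepsilon))$ linear inequalities. Fawzi [2021] proved that density matrices need $e^{c\sqrt d}$ inequalities at fixed $\varepsilon$. We need the opposite regime, fixed $d$ and $\varepsilon\to0$, where to our knowledge no lower bound polynomial in $1/\varepsilon$ was available for $d=3$, and no nearly sharp exponent for larger $d$.

Section 2 states the results and treats qubits. Section 3 treats higher dimensions. Section 4 discusses the scope of the results and draws consequences for the two neighbouring problems. Three calculations are placed in the Appendices.

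## 2. Spin-lattices

### 2.1. Spin-lattices and the quantum probabilities

Consider a finite part of the square lattice made of Alice's laboratory, Bob's laboratory, and a channel of $w$ rows and $L$ columns that is their only connection. We call $w$ the *width*. The spins $s_i=\pm1$ have the distribution $e^{-H}/Z(a,b)$, where, in units of $kT$,

$$H=-\sum_{\langle ij\rangle}J_{ij}s_is_j-\sum_i h_is_i .\tag{2}$$

The nearest-neighbour couplings are finite and fixed. They may be zero or of either sign. Alice's setting determines only the fields in her laboratory, and her outcome is a fixed function of some read-out spins there. The same holds for Bob. Vervoort's ladder, whose analyzer spins act as fields on their neighbours, has $w=2$.

Let $\lambda$ be the configuration of the last column of the channel. Summing separately over the spins on either side of it gives

$$Z(a,b)\,P(\sigma_1,\sigma_2|a,b)=\sum_{\lambda=1}^{r}f_\lambda(\sigma_1,a)\,g_\lambda(\sigma_2,b),\qquad r=2^w,\tag{3}$$

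with $f_\lambda,g_\lambda\ge0$. We call a term of this kind a *product*. Our lower bounds use only (3), so they hold for any equilibrium background with $r$ states on a cut.

We say that the analyzers are *$\kappa$-independent* if there are positive functions $Z_1,Z_2$ with

$$e^{-\kappa}\le \frac{Z(a,b)}{Z_1(a)Z_2(b)}\le e^{\kappa},\tag{4}$$

and *independent* if $\kappa=0$. Independence means that analyzers left to thermalize with the lattice remain uncorrelated. Equivalently, the reversible work Alice needs to turn her analyzer does not reveal Bob's setting.

A setting is an orthonormal basis of $\mathbb C^d$. For a state $\rho$, quantum mechanics predicts $P_Q=\mathrm{Tr}\,\rho(A\otimes B)$, where $A,B$ are the rank-one projectors of the two outcomes. A lattice has *accuracy* $\varepsilon$ if $|P-P_Q|\le\varepsilon$ for all settings and outcomes. Throughout,

$$0<\varepsilon\le 1/16,\qquad \ell=\log_2(1/\varepsilon),$$

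and constants in $O(\cdot)$ depend only on $d$. We prove three results.

**R1)** *For all $d\ge2$, $\varepsilon$ and $L\geq1$ there is a lattice of width $w\le(d-2)\ell+\log_2\ell+O(1)$ with the following property. For every $\rho$ the fields can be chosen so that $Z(a,b)$ is constant and, for all settings and outcomes,*

$$P=(1-\varepsilon)P_Q+\varepsilon/d^2 .\tag{5}$$

*For $d=2$ one can take $w=\lceil\log_2(2\ell+25)\rceil$.*

**R2)** *A lattice with independent analyzers and accuracy $\varepsilon$ for the singlet has $w\ge\log_2\ell-\log_26$. Without any assumption on the analyzers, $w\ge\frac12\log_2\ell-\log_2\log_2\ell-O(1)$.*

**R3)** *Let $d\ge3$. A lattice with $\kappa$-independent analyzers and accuracy $\varepsilon$ for the maximally entangled state has*

$$w\ge c_d\,\ell-O(\log\ell+\kappa),\qquad c_d=\max\{(d-2)/2,\ d-3\}.\tag{6}$$

Eq. (5) implies accuracy $\varepsilon$. Hence for $\ell\ge13$ the least width for the singlet, with independent analyzers, differs from $\log_2\ell$ by at most 3. Seven rows suffice for $\varepsilon=10^{-15}$, although no finite width gives $\varepsilon=0$.

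### 2.2. Spin-lattices, locality and Measurement Independence

Given $\lambda$, the Boltzmann weight splits into a left factor depending on $a$ and a right factor depending on $b$. So (1a) holds. The probabilities (5) are those of a quantum state and are therefore non-signalling. For the singlet they reach the CHSH value $2\sqrt2(1-\varepsilon)>2$. As in Vervoort's ladder, MI is the only premise that fails.

### 2.3. Construction for two qubits

Write $P_Q=\mathrm{Tr}\,AX$, where $X=\mathrm{Tr}_2[\rho(1\otimes B)]$. Then $X\ge0$ and $\mathrm{Tr}X\le1$, and $X$ depends only on Bob's setting and outcome. Appendix 1 proves the following.

**L1)** *Let $0\le\gamma\le\varepsilon/(2d^2)$. If $\mathrm{Tr}\,AX+\gamma\,\mathrm{Tr}X$ is a sum of at most $2^w-2$ products of bounded functions of $A$ and of $X$, then for every $L$ a lattice of width $w$ has the property stated in R1.*

For qubits we find a short sum by the folding method of Ben-Tal and Nemirovski [2001].

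**L2)** *Let $0<\delta\le1$. For $2\times2$ matrices $A,X\ge0$ of bounded trace, $\mathrm{Tr}\,AX+\delta\,\mathrm{Tr}A\,\mathrm{Tr}X$ is a sum of at most $2\log_2(1/\delta)+17$ products of bounded functions.*

*Proof.* Let $p$ be the Bloch vector of $A$ and $-q$ that of $X$. The expression equals $\frac12\mathrm{Tr}A\,\mathrm{Tr}X\,(1+2\delta-p\cdot q)$, with $|p|,|q|\le1$.

A *fold* along a unit vector $e$ replaces the component $e\cdot p$ by its absolute value. If $p',q'$ are the folded vectors, and $(\cdot)_\pm$ denote positive and negative parts, then

$$-p\cdot q=-p'\cdot q'+2(e\cdot p)_+(e\cdot q)_-+2(e\cdot p)_-(e\cdot q)_+ .\tag{7}$$

So each fold costs two products.

Put $n=\lceil\log_2(\pi/\sqrt\delta)\rceil$. In the $(1,2)$-plane, $n+1$ fixed folds bring the polar angle of any vector successively into $[0,\pi],[0,\pi/2],\dots,[0,\pi/2^n]$. The first coordinate is then nonnegative, so $n$ further folds do the same in the $(1,3)$-plane. The final vectors satisfy $0\le p_k,q_k\le c_k$, where $(c_1,c_2,c_3)=(1,\sqrt\delta,\sqrt\delta)$. For such vectors

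$$1+2\delta-p\cdot q=\sum_k c_k(c_k-p_k)+\sum_k p_k(c_k-q_k).$$

The first sum depends on $p$ only, so this is a sum of four products. The total is $4n+6\le2\log_2(1/\delta)+17$. ∎

With $\delta=\varepsilon/8$ we obtain at most $2\ell+23$ products. L1 then gives R1 for $d=2$.

### 2.4. The width needed for two qubits

Here we prove the first part of R2; the second is proved in Appendix 2. The argument is a noise-tolerant form of the counting bound for distance matrices (Beasley and Laffey [2009]), which Zhang [2012] applied to the generation of correlations.

Identify settings with unit vectors in $\mathbb R^3$. For the singlet, $P_Q(+,+|a,b)=|a-b|^2/8$. After absorbing $Z_1$ and $Z_2$, Eq. (3) reads $P(+,+|a,b)=\sum_\lambda f_\lambda(a)g_\lambda(b)$.

Take a maximal set $\mathcal N$ of settings with pairwise $|a-b|^2>16r\sqrt\varepsilon$. The corresponding caps cover the sphere, and each occupies a fraction at most $4r\sqrt\varepsilon$ of it. Hence $|\mathcal N|\ge1/(4r\sqrt\varepsilon)$. For $a\in\mathcal N$ define

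$$U(a)=\{\lambda:\ f_\lambda(a)g_\lambda(c)>\sqrt\varepsilon\ \text{ for some }c\in\mathcal N\}.$$

For distinct $a,b\in\mathcal N$ we have $P(+,+|a,b)>2r\sqrt\varepsilon-\varepsilon\ge r\sqrt\varepsilon$. So some $\lambda$ has $f_\lambda(a)g_\lambda(b)>\sqrt\varepsilon$, and it lies in $U(a)$. If it also lay in $U(b)$, with witness $c$, we would get the contradiction

$$\varepsilon<f_\lambda(a)g_\lambda(b)\,f_\lambda(b)g_\lambda(c)\le P(+,+|b,b)\,P(+,+|a,c)\le\varepsilon .$$

The sets $U(a)$ are therefore distinct, and $|\mathcal N|\le2^r$. Thus $2^{\ell/2}\le4r2^r\le2^{3r}$, that is, $r\ge\ell/6$. ∎

## 3. Generalization. Systems of dimension three and higher.

### 3.1. Construction

We reduce to many qubits. Put $\delta=\varepsilon/(6d^2)$ and $\theta^{-2}=d+1/\delta$, and fix a unit vector $e\in\mathbb C^d$. The rays orthogonal to $e$ form a compact manifold of real dimension $2(d-2)$. So there are $N=O(\theta^{-2(d-2)})=O(\varepsilon^{-(d-2)})$ unit vectors $v_i\perp e$ such that every unit $v\perp e$ has $|\langle v,v_i\rangle|^2\ge1-\theta^2$ for some $i$.

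Let $V_i=\mathrm{span}(e,v_i)$. Every unit vector $\alpha e+\beta v$ has squared overlap at least $1-\theta^2$ with a unit vector in some $V_i$: replace $v$ by $v_i$ with a suitable phase.

We claim that every $X\ge0$ admits a decomposition

$$X+\delta(\mathrm{Tr}X)\,1=\sum_iX_i,\qquad X_i\ge0\text{ supported on }V_i.\tag{8}$$

The right-hand sides form a closed convex cone. By separation it suffices to show $\mathrm{Tr}\,YX+\delta\,\mathrm{Tr}X\,\mathrm{Tr}Y\ge0$ for every Hermitian $Y$ that is nonnegative on each $V_i$. This is clear if $Y\ge0$. Otherwise let $-m<0$ and $m'$ be the extreme eigenvalues of $Y$. Approximating the lowest eigenvector as above gives $0\le-m(1-\theta^2)+m'\theta^2$. Hence

$$\mathrm{Tr}Y\ge m'-(d-1)m\ge m(\theta^{-2}-d)=m/\delta .$$

Since $\mathrm{Tr}\,YX\ge-m\,\mathrm{Tr}X$, the claim follows.

Let $A_i$ be the compression of $A$ to $V_i$, so that $\mathrm{Tr}A_i\le\mathrm{Tr}A=1$. From (8),

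$$\mathrm{Tr}\,AX+\delta(2+d\delta)\mathrm{Tr}X=\sum_i\big[\mathrm{Tr}\,A_iX_i+\delta\,\mathrm{Tr}A_i\,\mathrm{Tr}X_i+\delta(1-\mathrm{Tr}A_i)\mathrm{Tr}X_i\big].$$

By L2 this is a sum of $O(N\ell)$ products. As $\delta(2+d\delta)\le\varepsilon/(2d^2)$, L1 completes the proof of R1. ∎

### 3.2. The width needed

For the state $d^{-1/2}\sum_k|kk\rangle$, and bases with first vectors $\psi,\phi$, we have $P_Q(1,1)=|\psi\cdot\phi|^2/d$, where $\psi\cdot\phi=\sum_k\psi_k\phi_k$. Complete each unit vector to a basis in some fixed way, and put $M=dZP(1,1)/(Z_1Z_2)$. By (3) and (4), R3 follows from the next statement.

**L3)** *Let $d\ge3$. Suppose $M(\psi,\phi)=\sum_{\lambda=1}^rf_\lambda(\psi)g_\lambda(\phi)$, with $f_\lambda,g_\lambda\ge0$, satisfies for all unit vectors*

$$e^{-\kappa}\big(|\psi\cdot\phi|^2-d\varepsilon\big)\le M\le e^{\kappa}\big(|\psi\cdot\phi|^2+d\varepsilon\big).\tag{9}$$

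*Then $\log_2r\ge c_d\ell-O(\log\ell+\kappa)$.*

We shall split $\psi\cdot\phi$ into $d-2$ blocks. A product can detect a small shift $t$ in one block only if it carries about $\ln(1/t^2)$ units of information on that block, and these amounts add. The addition step follows Barak et al. [2010]; Braun and Pokutta [2013] used related methods for nonnegative factorizations. The independent copies in Step 4 are an idea of Kaced et al. [2018].

Let $Q=[0,1]+i[0,1]\subset\mathbb C$. For bounded measurable functions $F,G\ge0$ of bounded support in $Q\times\mathbb C$, put

$$B_t(F,G)=\int_{Q\times Q\times\mathbb C}F(x,u)\,G(y,u+xy+t)\,dx\,dy\,du .$$

Let $S$ denote entropy in natural units, differential for continuous variables. The estimate for one block is proved in Appendix 3.

**L4)** *Let $0<t\le1/(2\pi)$ and $\Lambda=-2\ln(2\pi t)$. Let $(x,y,u)$ have density $F(x,u)G(y,v)/B_0(F,G)$, where $v=u+xy$. With $\beta=B_t(F,G)/B_0(F,G)$,*

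$$-S(x|y,v)-S(y|x,u)\ge(1-\beta)\Lambda-14 .\tag{10}$$

*Proof of L3.*

*Step 1: coordinates.* Replace the arguments of $f_\lambda,g_\lambda$ by their nearest points in a sufficiently fine finite net. The functions become bounded and measurable, and (9) holds with $2d\varepsilon$ in place of $d\varepsilon$. Extend them to all vectors, homogeneously of degree two.

Put $n=d-2$. For $i=1,\dots,n$ let $a_i=(x_i,u_i)\in Q\times Q$ and $b_i=(y_i,v_i)\in Q\times\{|v|\le4\}$. Define

$$\psi=\Big(x_1,\dots,x_n,\ t+\sum_i u_i,\ 1\Big),\qquad\phi=\Big(y_1,\dots,y_n,\ 1,\ -\sum_i v_i\Big),$$

so that

$$\psi\cdot\phi=t+\sum_i(x_iy_i+u_i-v_i).$$

Regard $f_\lambda,g_\lambda$ as functions of $a=(a_i)$ and $b=(b_i)$ that vanish outside these domains. For $t\le1$ the vectors are bounded, so (9) holds on the domains with error $C\varepsilon$, where $C=C(d)\ge1$.

Choose $t^2=4C\varepsilon\ell e^{2\kappa}$. If $t>1/(2\pi)$, then $\ell=O(\log\ell+\kappa)$ and there is nothing to prove. We therefore assume $t\le1/(2\pi)$.

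On the surface where $v_i=u_i+x_iy_i$ for all $i$, we have $\psi\cdot\phi=t$ and

$$\tfrac12e^{-\kappa}t^2\le M\le2e^{\kappa}t^2 .\tag{11}$$

Let $m$ be the integral of $M$ over this surface, with respect to $(x,y,u)\in Q^{3n}$. If one $v_i$ is increased by $t$, then $\psi\cdot\phi=0$ and

$$M\le e^\kappa C\varepsilon\le m/\ell .\tag{12}$$

*Step 2: an auxiliary distribution.* Give $(x,y,u,\lambda)$ the density $f_\lambda(a)g_\lambda(b)/m$ on the surface. By (11) this density is at most $4e^{2\kappa}$. Its support is bounded, so all entropies below are finite, and

$$S_0:=S(x,y,u|\lambda)\ge-\ln r-2\kappa-\ln4 .\tag{13}$$

The substitution $u\mapsto v$ preserves volume. The chain rule therefore gives

$$I:=-S(x|b,\lambda)-S(y|a,\lambda)=S(a|\lambda)+S(b|\lambda)-2S_0 .\tag{14}$$

*Step 3: $I$ is large.* Put $R_i=(\lambda,a_{<i},b_{>i})$. On the surface, $(b,x_{<i},\lambda)$ determines $(b_i,R_i)$, and $(a,y_{>i},\lambda)$ determines $(a_i,R_i)$. Expand $S(x|b,\lambda)$ by the chain rule in increasing order of $i$, and $S(y|a,\lambda)$ in decreasing order. Since conditioning reduces entropy,

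$$I\ge\sum_{i=1}^n\big[-S(x_i|b_i,R_i)-S(y_i|a_i,R_i)\big].$$

Fix $R_i$. The free variables outside block $i$ are $x_{>i}$, which enter only $f_\lambda$, and $y_{<i}$, which enter only $g_\lambda$. Put

$$F(a_i)=\int f_\lambda\,dx_{>i},\qquad G(b_i)=\int g_\lambda\,dy_{<i}.$$

Then $R_i$ has density $B_0(F,G)/m$, and the conditional law of block $i$ is the one in L4. The mean of $\beta$ is at most $m^{-1}\sum_\lambda\int B_t(F,G)\,da_{<i}\,db_{>i}$. This equals $m^{-1}$ times the integral of $M$ over the surface with $v_i$ shifted by $t$, and is at most $1/\ell$ by (12). Since $0\le\Lambda\le\ell$, averaging (10) yields

$$I\ge n(\Lambda-15)=n\ln(1/t^2)-O(1).\tag{15}$$

*Step 4: two upper bounds on $I$.* The domains of $a$ and $b$ have volume $O(1)$. So (13) and (14) give

$$I\le2\ln r+O(1+\kappa).\tag{16}$$

Next draw $a',b'$ independently given $\lambda$, with the same conditional marginals as $a,b$. The function $\ln(f_\lambda g_\lambda)$ is a left term plus a right term, so its mean is unchanged. By the definition of the density in Step 2, that mean is $\ln m-S_0-S(\lambda)$. Gibbs' inequality for $(a',b',\lambda)$ states that

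$$S(\lambda)+S(a|\lambda)+S(b|\lambda)+\mathbb E\ln(f_\lambda g_\lambda)\le\ln\iint M\,da\,db\le\kappa+O(1).$$

Thus $I\le-S_0-\ln m+\kappa+O(1)$. By (11) and (13),

$$I\le\ln r+\ln(1/t^2)+O(1+\kappa).\tag{17}$$

Combining (15) with (16) and with (17), we find

$$\ln r\ge\max\{n/2,\ n-1\}\,\ln(1/t^2)-O(1+\kappa).$$

Finally $\ln(1/t^2)=\ell\ln2-O(\log\ell+\kappa)$. ∎

## 4. Interpretation, and two consequences.

The lattices of R1 are in equilibrium with both analyzers. Suppose instead that influences travel at finite speed, and that the settings are chosen independently of the earlier configuration and too late to reach the other wing. Then that earlier configuration is a hidden variable obeying MI, and Bell's theorem applies. So R1 gives no support to Vervoort's further suggestion that backgrounds can explain experiments with fast switching; Bacciagaluppi et al. [2026] voice a similar reservation about background models. The lattices are also finely tuned. Their laboratories are large, and their couplings depend on $\varepsilon$ and $L$.

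L3 makes no reference to lattices, and it bears on both problems mentioned in the Introduction.

**C1)** *Let $d\ge3$. Suppose a polytope $\Pi$ of Hermitian matrices contains all $d\times d$ density matrices, and $X+\varepsilon1\ge0$ for all $X\in\Pi$. If $\Pi$ is an affine image of a polytope with $r$ facets, then $r\ge\varepsilon^{-c_d}/\ell^{O(1)}$.*

We use the argument of Yannakakis [1991]. For unit $\phi$, the function $\langle\bar\phi|X|\bar\phi\rangle+\varepsilon$ is nonnegative on $\Pi$. By Farkas' lemma it is a nonnegative combination of the $r$ facet slacks and the constant 1. Evaluating at a preimage of $|\psi\rangle\langle\psi|$ writes $|\psi\cdot\phi|^2+\varepsilon$ as a sum of $r+1$ products, and L3 applies. In particular, the approximation of Ben-Tal and Nemirovski has no analogue for $3\times3$ Hermitian matrices.

**C2)** *A classical protocol with unlimited shared randomness and any number of rounds, simulating the maximally entangled state with accuracy $\varepsilon$, exchanges at least $(d-5)\ell-O(\log\ell)$ bits in the worst case.*

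Suppose it uses $k$ bits. For a fixed value of the shared variable, $P(1,1|a,b)$ is a sum of $O(2^k)$ products, one per transcript. Following Newman [1991], restrict $\psi,\phi$ to an $\varepsilon$-net, which has $\varepsilon^{-O(1)}$ points. By Hoeffding's inequality and a union bound, an average over $O(\ell/\varepsilon^2)$ suitable values of the shared variable has accuracy $2\varepsilon$ on the net. Rounding to the net gives (9) with $\kappa=0$, error $O(\varepsilon)$ and $r=O(2^k\ell/\varepsilon^2)$. L3 now gives the claim. For $d\ge6$ this attaches an explicit rate to the divergence found by de Gois et al. [2026].

## 5. Conclusion.

A nearest-neighbour Ising background in equilibrium can reproduce the full von Neumann statistics of any bipartite state with arbitrarily little noise. It does so while keeping OI, PI, no-signalling and the independence of the analyzers. The necessary width grows like $\log\log(1/\varepsilon)$ for the singlet, and like $\log(1/\varepsilon)$ for maximally entangled states in every higher dimension.

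Two questions remain open. One is the exact coefficient, between $c_d$ and $d-2$. The other is whether R3 holds when the analyzers may be arbitrarily correlated.

## Appendix 1. From a sum of products to a lattice (L1).

The construction is in the spirit of De las Cuevas and Cubitt [2016]. It stores parities in single spins, as Lechner et al. [2015] do, and uses the standard minor embedding (Choi [2008]). A fixed-point argument makes it exact at finite coupling.

*Positive factors.* Padding with zeros if necessary, write the right side of (5) as $\sum_{\lambda=1}^{r-2}f_\lambda g_\lambda+R(X)$, where $r=2^w$ and $R(X)\ge2c:=\varepsilon/(2d^2)$. For any $\tau$ this equals

$$\sum_\lambda(f_\lambda+\tau)(g_\lambda+\tau)+\Big(c-\tau\sum_\lambda f_\lambda\Big)\cdot1+1\cdot\Big(R-c-\tau\sum_\lambda g_\lambda-(r-2)\tau^2\Big).$$

For small $\tau>0$ these are $r$ products whose factors lie in a fixed compact subinterval of $(0,\infty)$.

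Encode the outcome in $\lceil\log_2d\rceil$ read-out spins, sharing each outcome's weight equally among its codes. Together with the $w$ spins $\lambda$ these form $m$ *terminals* $s\in\{\pm1\}^m$. It suffices to build a half-lattice whose partition function at fixed terminals can be made equal, by choosing fields, to a fixed constant times any $F(s)$ with $|\ln F|\le C$. Two such halves, joined along $\lambda$, give (5). Their $Z$ is constant because (5) is normalized.

*Computing parities.* Write spins as $(-1)^{\rm bit}$. Draw the $m$ terminal bits as a vertical path, called the front. A *move* selects neighbours $p,q$ on the front and attaches to its left a triangle $pqz$, with an inner vertex $e$ joined to all three corners. It adds the energy $(p+q+z-2e)^2$. Given $p,q$, this vanishes for exactly one pair $(z,e)$, and that pair has $z=p\oplus q$. Now replace $p$ by $z$ on the front, joining $z$ with zero coupling to the other front neighbour of $p$, if there is one. The graph stays planar, and the terminals stay accessible from the right.

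Three moves exchange two neighbouring bits, so the moves generate all invertible linear maps of $\mathbb F_2^m$. A finite sequence of moves therefore makes every nonempty parity of the terminals appear at some vertex.

*Embedding.* Draw this graph on a fine square grid. Each vertex becomes a connected set of sites, these sets are disjoint, and each edge becomes a bond. Prolong the $w$ sets that carry $\lambda$ along the rows of the channel, and read these terminals in the last column. Within each set, penalize unequal neighbours by more than one plus the sum of the absolute values of all coefficients of the move energies. The total energy $E$ has the form (2), up to a constant. For each $s$, exactly one configuration has $E=0$ and all others have $E\ge1$.

*Exactness.* For each nonempty $T\subseteq\{1,\dots,m\}$, apply an additional field $\theta_T$ at a laboratory site that carries the parity $\chi_T(s)=\prod_{k\in T}s_k$. With energy $KE$ and these fields, the partition function at fixed $s$ satisfies

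$$\ln Z_K(s;\theta)\longrightarrow\sum_T\theta_T\chi_T(s)\qquad(K\to\infty),$$

uniformly on the cube $\|\theta\|_\infty\le C+1$.

Expand $\ln Z_K$ and $\ln F$ in the basis of parities, and let $\Phi(\theta)$ and $\theta^*$ be their nonconstant coefficients. Then $\|\theta^*\|_\infty\le C$. Fix a finite $K$, independent of $F$, such that $\|\Phi(\theta)-\theta\|_\infty\le1$ on the cube. The continuous map $\theta\mapsto\theta^*+\theta-\Phi(\theta)$ sends the cube into itself, so by Brouwer's theorem it has a fixed point. There $\Phi(\theta)=\theta^*$, which means $Z_K(s;\theta)=c_FF(s)$.

The constants $c_F$ have a finite upper bound $c_{\max}$. One more uncoupled spin, in a field $h$ with $\cosh h=c_{\max}/c_F$, makes the constant the same for every $F$. ∎

## Appendix 2. Two qubits with arbitrarily correlated analyzers.

By (3), $P(+,+|a,b)$ is a ratio of two sums of $r$ products. Each sum lies between its largest term and $r$ times that term. So wherever $P>0$, $\ln P$ is within $\ln r$ of one of $r^2$ fixed functions of the form $\alpha(a)+\beta(b)$.

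Put $q=4r\ge8$. We may assume that $r\le\ell$ and that $\ell$ is large. Let $n$ be the largest integer with $40\varepsilon q^{2n}\le1$. Then $c\ell/\log\ell\le n\le\ell$ for an absolute constant $c>0$.

To a string $s\in\{0,1\}^n$ assign the equatorial setting with angle $\sum_js_jq^{-j}$. If $s,s'$ first differ in place $j$, their angles differ by some $\Delta$ between $\frac67q^{-j}$ and $\frac87q^{-j}$. Since $P_Q=(1-\cos\Delta)/4$, we get $8q^{2j}P_Q\in[0.7,1.4]$, and hence $8q^{2j}P\in[\frac12,2]$.

Take logarithms and divide by $-2\ln q$. Then $j$ is within $\ln(2r)/(2\ln q)<\frac12$ of one of $r^2$ additive functions. Round both parts of each function to integers, and allow shifts by $0,\pm1$. We obtain $3r^2$ pairs of integer-valued functions such that, for all $s\ne s'$, some pair satisfies

$$\alpha(s)+\beta(s')=j.\tag{18}$$

Fix one pair. Let $p_j$ be the probability of (18) when $s$ is uniform and $s'$ is uniform among the strings first differing from $s$ in place $j$. Among the strings that share the first $i$ digits of $s$, let $m_i(k)$ be the fraction with $\beta=k$. This is a martingale in $i$. Put $m^*(k)=\max_im_i(k)$.

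The strings first differing in place $j$ are half of those sharing $j-1$ digits. So $p_j\le2\,\mathbb E\,m^*(j-\alpha(s))$. For fixed $s$ the $n$ values $j-\alpha(s)$ are distinct. Doob's inequality $\Pr(m^*(k)>z)\le m_0(k)/z$ then gives

$$\sum_{j=1}^np_j\le2+2\sum_k\mathbb E\big(m^*(k)-\tfrac1n\big)_+\le2+2\sum_k\int_{1/n}^1\frac{m_0(k)}z\,dz=2+2\ln n .$$

For each $j$, the probabilities $p_j$ of the $3r^2$ pairs add up to at least 1. Thus $n\le6r^2(1+\ln n)$, and $r^2\ge c'\ell/(\log\ell)^2$ for some $c'>0$. This is the second part of R2. ∎

## Appendix 3. The estimate for one block (L4).

Put $\eta=2\pi t$. We first show that, in terms of $L^2$ norms,

$$B_0(F,G)\le\|F\|\|G\|,\qquad|B_t(F,G)-B_0(F,G)|\le\eta\|F\|\|G\|.\tag{19}$$

The first bound is the Cauchy–Schwarz inequality. The second is the usual smoothing estimate for a Radon transform. A Fourier transform in the second variable gives

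$$B_t=\int_{\mathbb C}e^{2\pi it\,\mathrm{Re}\,\xi}\Big[\iint\overline{\hat F(x,\xi)}\,\hat G(y,\xi)\,e^{2\pi i\,\mathrm{Re}(\bar\xi xy)}\,dx\,dy\Big]d\xi .$$

The $x$-integral is a planar Fourier transform evaluated at $\xi\bar y$, and the map $y\mapsto\xi\bar y$ multiplies areas by $|\xi|^2$. By Plancherel's theorem, the bracket has modulus at most $\|\hat F(\cdot,\xi)\|\|\hat G(\cdot,\xi)\|/|\xi|$. Also $|e^{2\pi it\,\mathrm{Re}\,\xi}-1|\le\eta|\xi|$. Integrating over $\xi$ proves (19).

Now normalize $B_0(F,G)=1$, and write $a=(x,u)$, $b=(y,v)$. Put

$$\tilde G(a)=\int_QG(y,u+xy)\,dy,\qquad\tilde F(b)=\int_QF(x,v-xy)\,dx .$$

The marginal densities of $a$ and $b$ are $F\tilde G$ and $G\tilde F$. So the left side of (10) equals $\mathbb E\ln[(F/\tilde G)(G/\tilde F)]$.

For integers $j,k$, let $F_j$ be the restriction of $F$ to the set $e^{j-1}<F/\tilde G\le e^j$. Let $G_k$ be the restriction of $G$ to the set $e^{k-1}<G/\tilde F\le e^k$. If $p_j,q_k$ are the probabilities of these sets, then

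$$\|F_j\|^2\le e^jp_j,\qquad\|G_k\|^2\le e^kq_k .$$

The random pair $(a,b)$ has indices $(j,k)$ with probability $B_0(F_j,G_k)$. With $W=j+k$, the left side of (10) is at least $\mathbb EW-2$.

Apply (19) to $F_j,G_k$ and sum over $j+k\le z$. We use three facts:

- By positivity, $\sum B_t(F_j,G_k)\le\beta$.
- For each $i$, $\sum_{j+k=i}\sqrt{p_jq_k}\le1$.
- $\sum_{i\le z}e^{i/2}\le3e^{z/2}$.

They give

$$\Pr(W\le z)\le\min\{3e^{z/2},\ \beta+3\eta e^{z/2}\}.$$

Since $\eta e^{\Lambda/2}=1$,

$$\mathbb EW\ge\int_0^\Lambda\Pr(W>z)\,dz-\int_{-\infty}^0\Pr(W\le z)\,dz\ge(1-\beta)\Lambda-12 .$$

This proves (10). ∎
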